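# Nilpotent deformations of universal $R$-matrices do not separate knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a finite difference identity for cables of connected sums, we construct for every $k$ arbitrarily large families of prime knots. They are not distinguished by any infinitesimal deformation of order less than $k$ of a ribbon invariant that is blind to orientation. We deduce that rational Vassiliev invariants are incomplete as soon as the Jacobi diagrams with an odd number of legs satisfy a nilpotency condition. That condition is not proved here.

## Introduction

A ribbon Hopf superalgebra defines a knot invariant through its universal $R$-matrix. For the quantizations of the classical Lie algebras and superalgebras, the coefficients of these invariants are Vassiliev invariants. All rational Vassiliev invariants are encoded in the Kontsevich integral [Ko, BN].

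Among the superalgebras classified by Kac [Ka], the family $D(2,1,x)$ has a special place, because it deforms the Lie structure itself. Thys [Th] computed its universal $R$-matrix. Vogel [Vo] and Lieberum [Li] used it to exhibit weight systems that do not come from semisimple Lie algebras. One may therefore ask whether deforming Lie superalgebras yields enough invariants to separate knots.

The known obstruction is orientation. The *odd Vassiliev conjecture* says that every Jacobi diagram with an odd number of legs vanishes over $\mathbb Q$. It has been proved for three loops by Moskovich and Ohtsuki [MO] and for four loops by Kuperberg [K2]. Kuperberg [K1] showed that it implies that Vassiliev invariants fail to separate prime unoriented knots. His argument needs exact blindness to orientation, so it does not apply to a deformation that detects orientation infinitesimally.

We remove this restriction: blindness modulo a nilpotent ideal suffices, and the knots depend only on the order of nilpotency. The method extends Kuperberg's use of satellites of a noninvertible knot. We reverse $k$ summands of a companion in all possible ways and take an alternating product of the resulting cables, as in the classical constructions of Prouhet and Mal'cev.

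The completeness of Vassiliev invariants is **not** settled in this paper. Theorems 1 and 3 are unconditional. Theorem 2 reduces incompleteness to a statement weaker than the odd conjecture, and I have not been able to prove that statement.

The plan is as follows. In §§1.1 and 1.2 we recall ribbon invariants and Jacobi diagrams. The knots are defined in §1.3, and the results are stated in §1.4. In §2 we establish an identity in the monoid ring of knots and prove Theorem 1. Theorem 2 is proved in §3 and Theorem 3 in §4.

## 1. Statement of the main theorems

Knots are oriented, lie in $S^3$, and have framing zero. We write $K^r$ for the reverse of $K$. Connected sum makes the set $\mathcal K$ of knots a commutative monoid, written multiplicatively. Invariants are extended linearly to its ring $\mathbb Z[\mathcal K]$.

### 1.1. Filtered ribbon categories

Let $\mathcal C$ be an additive ribbon category [Tu], with braiding $c$ and twist $\theta$. An example is the category of modules of finite rank over a ribbon Hopf superalgebra. Cutting a knot $K$ open and colouring it by an object $V$ gives an endomorphism $J_K(V)$ of $V$, and
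$$J_{KK'}(V)=J_K(V)J_{K'}(V).$$

A *filtration* of $\mathcal C$ is a decreasing sequence of subgroups $F^0\supset F^1\supset\cdots$ of each morphism group, such that:

1. $F^0$ contains all morphisms;
2. each $F^j$ is stable under tensoring with identity morphisms;
3. $F^i\circ F^j\subset F^{i+j}$.

If $\mathcal C$ is linear over a commutative ring with an ideal $\mathfrak m$, then $F^j=\mathfrak m^j\operatorname{Hom}$ is a filtration.

### 1.2. Jacobi diagrams

We follow [BN]. Let $\mathcal A$ be the completed algebra of rational Jacobi diagrams on an oriented line. Let $\mathcal B$ be the completed space of open Jacobi diagrams, and $\mathcal P\subset\mathcal B$ its connected part. Symmetrization of the legs gives an isomorphism $\chi:\mathcal B\to\mathcal A$, and $\chi(\mathcal P)$ is the space of primitive elements.

We normalize the Kontsevich integral $Z(K)\in\mathcal A$ to be $1$ on the unknot. It is multiplicative and group-like. Two knots have the same rational Vassiliev invariants if and only if they have the same Kontsevich integral.

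An *odd piece* is a connected diagram with an odd number of legs, averaged over all permutations of its legs. We regard it as a box that can be inserted in a larger diagram. Its outgoing edges may end on trivalent vertices, on boxes, on the line, or as free legs.

Let $F^k\mathcal A$ and $F^k\mathcal B$ be the closed spans of the diagrams that contain $k$ disjoint odd pieces. Let $\mathcal P^{(k)}\subset \mathcal P$ be the closed span of the connected open diagrams of this kind. The odd conjecture is equivalent to $\mathcal P^{(1)}=0$.

### 1.3. The knots

Fix a prime knot $T$ with $T\ne T^r$, for instance Trotter's pretzel knot $P(3,5,7)$ [Tr]. Let $C(K)$ be the $(2,1)$-cable of $K$, oriented along $K$. For $k\ge1$ and $0\le j\le k$, put $K_j=T^{k-j}(T^r)^j$ and
$$
A_k=\prod_{j\text{ even}}C(K_j)^{\binom kj},\qquad
B_k=\prod_{j\text{ odd}}C(K_j)^{\binom kj}.
$$
Finally, fix $N\ge1$ and put
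$$
L_{k,i}=C\big(A_k^{\,i}B_k^{\,N-i}\big),\qquad 0\le i\le N.
$$

### 1.4. Main results

In the three theorems, $k\ge2$ is even.

**Theorem 1.** *The knots $L_{k,0},\dots,L_{k,N}$ are prime and pairwise distinct, even up to reversal and mirror image. Let $\mathcal C$ be a filtered ribbon category in which $J_{T^r}(V)-J_T(V)\in F^1$ for every object $V$. Then*
$$
J_{L_{k,i}}(V)\equiv J_{L_{k,i'}}(V)\pmod{F^k}
$$
*for all $V$, $i$ and $i'$.*

In particular, suppose that an $R$-matrix is defined over a ring with an ideal $\mathfrak m$ satisfying $\mathfrak m^k=0$, and that it is blind to orientation modulo $\mathfrak m$. Then it does not separate these knots. The ring may have any characteristic.

**Theorem 2.**

*(a) For all $i,i'$ we have $\log Z(L_{k,i})-\log Z(L_{k,i'})\in\chi(\mathcal P^{(k)})$.*

*(b) Suppose that, for some $m\geq 1$, every element of $\mathcal P^{(m)}$ with an odd number of legs is zero. Then there are arbitrarily large families of prime knots, pairwise distinct up to reversal and mirror image, with the same rational Vassiliev invariants.*

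A *metric Lie superalgebra* over a commutative $\mathbb Q$-algebra $R$ is a Lie superalgebra $\mathfrak g$, free of finite rank over $R$, with an even, invariant, supersymmetric and perfect bilinear form. It defines a weight system $W_{\mathfrak g}:\mathcal A\to U(\mathfrak g)[[h]]$, where $h$ records the degree.

Over an algebraically closed field, call $\mathfrak g$ *admissible* if it is an orthogonal direct sum of:

- an arbitrary metric Lie algebra;
- copies of superalgebras $\mathfrak{gl}(p|q)$;
- basic classical simple Lie superalgebras, including $D(2,1,x)$.

**Theorem 3.** *Let $R$ be a commutative $\mathbb Q$-algebra whose nilradical $\mathfrak m$ satisfies $\mathfrak m^k=0$. Let $\mathfrak g$ be a metric Lie superalgebra over $R$ whose geometric fibres are admissible. Then $W_{\mathfrak g}(Z(L_{k,i}))$ does not depend on $i$.*

The same knots work for all $R$ and all $\mathfrak g$, with no bound on the rank of $\mathfrak g$ or on the order of the Vassiliev invariants involved. For ordinary Lie algebras the hypothesis on the fibres is automatic.

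## 2. An identity in the ring of knots

### 2.1. Technical preliminaries

We use three results of Schubert [S1, S2].

1. An oriented knot has a unique factorization into prime knots.
2. A cable of a nontrivial knot is prime.
3. Such a cable determines its cabling parameters and its oriented companion.

We also use the equality $C(K)^r=C(K^r)$. The mirror image of $C(K)$ is the $(2,-1)$-cable of the mirror image of $K$.

**Lemma 2.1.** *For every $k\ge1$, the knots $A_k$ and $B_k$ are nontrivial and have no common prime factor. If $k$ is odd, then $A_k^r=B_k$. If $k$ is even, the knots $L_{k,i}$ are prime and pairwise distinct up to reversal and mirror image.*

*Proof.* The primes $T$ and $T^r$ are different, so the knots $K_0,\dots,K_k$ are distinct. Hence the $C(K_j)$ are distinct prime knots, which gives the first assertion.

Since $K_j^r=K_{k-j}$, reversal exchanges $A_k$ and $B_k$ when $k$ is odd, and fixes both when $k$ is even. In the even case, the knots $A_k^iB_k^{N-i}$ are therefore invertible, and they are pairwise distinct by unique factorization. Their cables $L_{k,i}$ are prime, invertible and pairwise distinct. The mirror image of one of them is a $(2,-1)$-cable of a nontrivial knot, so it is not of the form $L_{k,i'}$. ∎

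Extend $C$ additively to $\mathbb Z[\mathcal K]$. Call a decreasing sequence of subgroups $\mathbb Z[\mathcal K]=I_0\supset I_1\supset\cdots$ *stable* if
$$
I_iI_j\subset I_{i+j}\quad\text{and}\quad C(I_j)\subset I_j\qquad\text{for all }i,j.
$$

**Proposition 2.2.** *Let $(I_j)$ be stable, and suppose that $T^r-T\in I_1$. Then for every $k\ge1$,*
$$
A_k-B_k\in I_k,\qquad C(A_k)-C(B_k)\in I_k,\qquad L_{k,i}-L_{k,i'}\in I_k .
$$

*Proof.* Put $\delta=T^r-T$ and $[k]=\{1,\dots,k\}$. For $E\subset[k]$, define
$$
u_E=C\big(\delta^{|E|}\,T^{\,k-|E|}\big).
$$
By stability, $u_E\in I_{|E|}$. For $S\subset[k]$, we have $K_{|S|}=(T+\delta)^{|S|}T^{k-|S|}$. Expanding this product and using the additivity of $C$, we obtain
$$
C(K_{|S|})=\sum_{E\subset S}u_E. \tag{2.1}
$$

Introduce commuting indeterminates $X_E$ for $E\subset[k]$, and set
$$
Y_S=\sum_{E\subset S}X_E,\qquad
D=\prod_{|S|\text{ even}}Y_S-\prod_{|S|\text{ odd}}Y_S .
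$$
By (2.1), the substitution $X_E\mapsto u_E$ sends $D$ to $A_k-B_k$.

Fix $s\in[k]$, and set $X_E=0$ for every $E$ containing $s$. Then $Y_S=Y_{S\triangle\{s\}}$ for all $S$. The map $S\mapsto S\triangle\{s\}$ exchanges the subsets of even and odd cardinality, so $D$ becomes zero. Hence every monomial of $D$ contains a variable $X_E$ with $s\in E$.

This holds for each $s$. So for every monomial $X_{E_1}\cdots X_{E_p}$ of $D$, the sets $E_1,\dots,E_p$ cover $[k]$. It follows that
$$
u_{E_1}\cdots u_{E_p}\in I_{|E_1|+\dots+|E_p|}\subset I_k ,
$$
and therefore $A_k-B_k\in I_k$.

Since $I_k$ is an ideal, the products $A_k^iB_k^{N-i}$ are all congruent modulo $I_k$. The other two assertions follow by applying $C$. ∎

### 2.2. Proof of Theorem 1

The assertions about the knot types are contained in Lemma 2.1. Put
$$
I_j=\{a\in\mathbb Z[\mathcal K] : J_a(V)\in F^j\text{ for every object }V\}.
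$$
The multiplicativity of $J$ gives $I_iI_j\subset I_{i+j}$.

The long knot $C(K)$ is obtained by taking two parallel copies of the long knot $K$, adding one positive crossing, closing the right strand, and correcting the framing. Two parallel strands coloured by $V$ act as one strand coloured by $V\otimes V$. With the convention that a positive curl acts by $\theta$, we obtain
$$
J_{C(a)}(V)=\theta_V^{-1}\circ\operatorname{ptr}\big(J_a(V\otimes V)\circ c_{V,V}\big),
\qquad a\in\mathbb Z[\mathcal K],
$$
where $\operatorname{ptr}$ is the right partial trace.

A partial trace is formed by tensoring with an identity and composing with duality morphisms, so it preserves $F^j$. Thus $C(I_j)\subset I_j$, and the sequence $(I_j)$ is stable. By hypothesis $T^r-T\in I_1$, so Proposition 2.2 applies. ∎

## 3. The Kontsevich integral

### 3.1. Properties of the filtration

**Lemma 3.1.** *We have $F^k\mathcal A=\chi(F^k\mathcal B)$. Every primitive element of $F^k\mathcal A$ belongs to $\chi(\mathcal P^{(k)})$.*

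*Proof.* The inclusion $\chi(F^k\mathcal B)\subset F^k\mathcal A$ is clear. For the converse, take a diagram containing $k$ odd pieces and having $p$ vertices on the line. By STU, it differs from the average over all orderings of these $p$ vertices by a combination of diagrams with $p-1$ vertices on the line. Each use of STU joins two edges near the line, outside the boxes. The new diagrams therefore still contain the $k$ pieces, and induction on $p$ gives the first assertion.

Let $\pi:\mathcal B\to\mathcal P$ be the projection that kills disconnected diagrams. Each piece is connected, so permuting its legs does not affect the connectedness of a diagram containing it. Hence $\pi(F^k\mathcal B)\subset\mathcal P^{(k)}$. If $\chi(b)\in F^k\mathcal A$ is primitive, then $b\in F^k\mathcal B$ and $b=\pi(b)$, so $b\in\mathcal P^{(k)}$. ∎

Let $\rho$ be the automorphism of the commutative algebra $\mathcal A$ induced by reversing the line. Recall from [BN] that $Z(K^r)=\rho Z(K)$, and that $\rho\chi(b)=(-1)^\ell\chi(b)$ when $b$ has $\ell$ legs.

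**Lemma 3.2.** *The subgroups $I_j=\{a\in\mathbb Z[\mathcal K] : Z(a)\in F^j\mathcal A\}$ form a stable sequence, and $K^r-K\in I_1$ for every knot $K$.*

*Proof.* Concatenating two diagrams retains the pieces of both, so $I_iI_j\subset I_{i+j}$.

By the theorem of Le and Murakami on parallels [LM], the Kontsevich integral of two parallel copies of a long knot $K$ is $\Delta Z(K)$. Here $\Delta$ doubles the line and sums over all lifts of the vertices lying on it. Hence $Z(C(K))$ is obtained from $\Delta Z(K)$ by composing with series of diagrams independent of $K$ and joining the strands into one line. These operations are linear and do not modify the boxes, so $C(I_j)\subset I_j$.

Finally, $\chi^{-1}(Z(K^r)-Z(K))$ is a series of diagrams with an odd total number of legs. Each of them has a connected component with an odd number of legs. This component is an odd piece, because the legs of an open diagram are unordered. ∎

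### 3.2. Proof of Theorem 2

Let $K$ and $K'$ be knots with $Z(K)-Z(K')\in F^k\mathcal A$. Since $F^k\mathcal A$ is a closed ideal, we have $Z(K)Z(K')^{-1}\in1+F^k\mathcal A$. Its logarithm is primitive and lies in $F^k\mathcal A$. Lemma 3.1 gives
$$
\log Z(K)-\log Z(K')\in\chi(\mathcal P^{(k)}). \tag{3.1}
$$
By Lemma 3.2 and Proposition 2.2, this applies to the pair $(L_{k,i},L_{k,i'})$, which proves (a). It also applies to the pair $(C(A_k),C(B_k))$, for either parity of $k$.

For (b), choose an odd integer $n\ge m$ and put $T'=C(A_n)$. By Lemma 2.1, this knot is prime, and its reverse is $C(B_n)\ne T'$. By (3.1),
$$
(1-\rho)\log Z(T')\in\chi(\mathcal P^{(n)})\subset\chi(\mathcal P^{(m)}).
$$
The left side involves only diagrams with an odd number of legs, so it vanishes by hypothesis. Thus $Z(T')=Z(T'^{\,r})$.

Now repeat the construction of §1.3 with $T'$ in place of $T$ and with $k=2$. Take $I_0=\mathbb Z[\mathcal K]$ and $I_j=\ker Z$ for $j\ge1$. This sequence is stable, because $Z(C(a))$ is a linear function of $Z(a)$, as shown in the proof of Lemma 3.2. By Proposition 2.2, the $N+1$ resulting knots have the same Kontsevich integral. By Lemma 2.1, they are prime and pairwise distinct up to reversal and mirror image. ∎

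**Corollary 3.3.** *If rational Vassiliev invariants separate knots, then for every $m$ there is a nonzero connected diagram with an odd number of legs that contains $m$ disjoint nonzero odd pieces. Such a diagram has at least $5m$ loops.*

*Proof.* The first assertion is the contrapositive of Theorem 2(b). By [K2], a nonzero odd piece has at least five loops. The first Betti number of a graph is at least the sum of those of disjoint subgraphs. ∎

## 4. Proof of Theorem 3

In §4.1 the ground field is algebraically closed of characteristic zero. An open diagram $\Gamma$ with $\ell$ legs defines an invariant polynomial $f_\Gamma$ of degree $\ell$ on a metric Lie superalgebra. This polynomial is preserved by every isometric automorphism.

### 4.1. Admissible superalgebras

The first lemma is the usual argument with the Chevalley automorphism.

**Lemma 4.1.** *Let $\mathfrak g$ be a semisimple Lie algebra, a superalgebra $\mathfrak{gl}(p|q)$, or a basic classical simple Lie superalgebra, with a metric. If $\Gamma$ has an odd number of legs, then $f_\Gamma=0$.*

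*Proof.* The superalgebra $\mathfrak g$ is the sum of an even Cartan subalgebra $\mathfrak h$ and of root spaces for nonzero roots. The Chevalley automorphism is an isometry and acts by $-1$ on $\mathfrak h$. Since $f_\Gamma$ has odd degree, it vanishes on $\mathfrak h$.

Suppose that $f_\Gamma\neq0$. Let $f_r$ be its nonzero component of lowest degree $r$ in the coordinates dual to a basis of root vectors, so that $r\geq1$. Consider invariance under a basis vector of root $\alpha$, with dual coordinate $y$. In degree $r-1$, it gives $\alpha\cdot\partial f_r/\partial y=0$, where $\alpha$ is a nonzero linear function on $\mathfrak h$. All these derivatives therefore vanish. Hence $f_r=0$, a contradiction. ∎

The next proof uses a degeneration to the reductive case, of the kind used by Schrijver [Sc] for closed diagrams.

**Lemma 4.2.** *Let $\mathfrak g$ be any metric Lie algebra. If $\Gamma$ is connected and has an odd number of legs, then $f_\Gamma=0$.*

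*Proof.* By AS, a diagram with two legs at the same trivalent vertex is zero. This disposes of trees, since a single edge has two legs. It also reduces the one-loop case to wheels, for which $\operatorname{tr}(\operatorname{ad}y)^\ell=0$ when $\ell$ is odd, because $\operatorname{ad}y$ is skew.

In the remaining cases, $f_\Gamma(y)$ is a contraction along a connected trivalent graph with at least one vertex. The form $\varphi(u,v,w)=([u,v],w)$ is placed at the vertices, and an odd total number of copies of $\operatorname{ad}y$ is placed on the edges. We show, by induction on $\dim\mathfrak g$, that this contraction vanishes when $\operatorname{ad}y$ is replaced by any skew derivation $d$.

If $\mathfrak g$ is reductive, it is the orthogonal sum of its centre and a semisimple algebra, and $d$ preserves both. The centre does not contribute, and $d$ is inner on the semisimple summand. Lemma 4.1 then applies.

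Otherwise, $[\mathfrak g,\operatorname{rad}\mathfrak g]$ is a nonzero nilpotent ideal. Let $\mathfrak c\neq0$ be its centre. Put $\mathfrak a=[\mathfrak g,\mathfrak c]$ if this space is nonzero, and $\mathfrak a=\mathfrak c$ otherwise. Then $\mathfrak a$ is a nonzero ideal, stable under all derivations. It is also isotropic:

- in the first case, because $([u,c],c')=(u,[c,c'])=0$ for $c,c'\in\mathfrak c$;
- in the second case, because $\mathfrak c$ is central and contained in $[\mathfrak g,\mathfrak g]$.

Write $\mathfrak g=\mathfrak a'\oplus\mathfrak b\oplus\mathfrak a$, where $\mathfrak a'$ is isotropic and dual to $\mathfrak a$, and $\mathfrak b=(\mathfrak a\oplus\mathfrak a')^\perp$. Give these three summands the weights $-1$, $0$ and $1$.

We have $\varphi(\mathfrak a,\mathfrak a^\perp,\mathfrak g)=0$. So $\varphi$ vanishes on triples of positive total weight, and its part of weight zero is supported on $\mathfrak b$. Since $d$ preserves $\mathfrak a$ and $\mathfrak a^\perp$, the bilinear form $(du,v)$ likewise vanishes on pairs of positive total weight.

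A full contraction has total weight zero, so only the parts of weight zero contribute. Every edge meets a vertex. The contraction therefore equals the one for the metric Lie algebra $\mathfrak a^\perp/\mathfrak a$ with the derivation induced by $d$. It vanishes by induction. ∎

### 4.2. End of the proof

A connected diagram is additive over orthogonal direct sums. By Lemmas 4.1 and 4.2, every odd piece therefore has value zero on each geometric fibre of $\mathfrak g$.

In a basis of $\mathfrak g$, the coefficients of the tensor defined by an odd piece thus lie in every prime ideal of $R$, and hence in $\mathfrak m$. A diagram containing $k$ disjoint odd pieces is a contraction of $k$ such tensors with other tensors defined over $R$. Its value lies in $\mathfrak m^kU(\mathfrak g)=0$. So $W_{\mathfrak g}$ vanishes on $F^k\mathcal A$.

By Lemma 3.2 and Proposition 2.2, $Z(L_{k,i})-Z(L_{k,i'})\in F^k\mathcal A$. This proves the theorem. ∎
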